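\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\as}{\quad\text{a.s.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the almost-sure growth laws for\\
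the stochastic heat equation with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chong and Kevei showed that, at a fixed spatial point, the solution to the stochastic heat
equation with additive L\'evy noise violates the strong law of large numbers. They described
its growth by an integral test in continuous time and by a series test along sequences. We give
a short proof of both tests. After truncating the jumps according to the size of the peaks they
produce, we write the centered solution as an integral of martingales and apply Doob's
inequality. The argument also needs fewer assumptions: the integral test holds as soon as the
L\'evy measure has a finite first moment, and neither test requires a logarithmic condition on
the small jumps.
\end{abstract}

\section{Introduction}

Let $\dot\La$ be a L\'evy space-time white noise, and let $Y$ solve
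\begin{equation}\label{SHE}
\begin{split}
\partial_t Y(t,x) &= \Delta Y(t,x)+\si(Y(t,x))\dot\La(t,x),\qquad (t,x)\in(0,\infty)\times\R^d,\\
Y(0,\cdot)&=0.
\end{split}
\end{equation}
We are interested in the growth of $Y_0(t)=Y(t,0)$ as $t\to\infty$. Except in
Corollary~\ref{cor:mult}, we take $\si\equiv1$.

Both the results and the method can be seen in the example of a standard Poisson noise. If
$(\tau_i,\eta_i)$ are its atoms, then
\[
Y_0(t)=\sum_i g(t-\tau_i,\eta_i),\qquad\text{where}\qquad
g(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}\bone_{\{t>0\}}.
\]
Although $\E[Y_0(t)]=t$, the ratio $Y_0(t)/t$ is unbounded for large $t$. This was discovered
by Chong and Kevei \cite{CK20}, who proved the following test.

\begin{theoremA}[Chong and Kevei]\label{thm:A}
Let $\dot\La$ be a standard Poisson noise and $f\colon(0,\infty)\to(0,\infty)$ be
nondecreasing. Almost surely, $\liminf_{t\to\infty}Y_0(t)/t=1$ and
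\[
\limsup_{t\to\infty}\frac{Y_0(t)}{f(t)}=
\begin{cases}
\infty&\text{if }\int_1^\infty \dd t/f(t)=\infty,\\
0&\text{if }\int_1^\infty \dd t/f(t)<\infty.
\end{cases}
\]
\end{theoremA}

They established such a test for general L\'evy noise, and they also characterized the
sequences of times along which the strong law of large numbers (SLLN) survives. Their proof
treats the jumps near $(t,0)$ separately from all others. The nearby jumps are sorted into
infinitely many layers, and each layer receives its own Poisson tail estimate. For the other
jumps, the SLLN is obtained in three stages: along polynomial sequences by
Burkholder--Davis--Gundy inequalities, along arithmetic progressions by smoothing the kernel,
and in continuous time by comparing heat kernels at different times.

We replace these steps by one maximal inequality. With $\phi(u)=g(u,e_1)$ for a unit vector
$e_1$, scaling gives
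\begin{equation}\label{eq:idea}
g(t-\tau,\eta)=\frac1{|\eta|^d}\,\phi\Bigl(\frac{t-\tau}{|\eta|^2}\Bigr)
=\int_0^\infty\phi'(u)\,\frac{1}{|\eta|^d}\,\bone_{\{\tau+u|\eta|^2\le t\}}\,\dd u .
\end{equation}
Fix $u$ and sum over the atoms. The result is a process that jumps by $|\eta_i|^{-d}$ at the
delayed time $\tau_i+u|\eta_i|^2$, and this process has independent increments. Since $\phi'$ is
integrable, Doob's inequality carries over to $Y_0$ once the atoms with large $|\eta_i|^{-d}$
are removed. Moreover, the number of atoms per unit time with $|\eta_i|^{-d}>r$ is proportional
to $1/r$, which explains the form of the integral in Theorem~\ref{thm:A}. The few atoms that
were removed hardly interact, and this leads to a description of the whole path.

\begin{theoremA}\label{thm:B}
If $\dot\La$ is a standard Poisson noise, then almost surely
\[
Y_0(t)=t+\sup_i g(t-\tau_i,\eta_i)+o(t)\qquad\text{as }t\to\infty .
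\]
\end{theoremA}

Let us relate this to earlier work. The closest source is \cite{CK20}, and we know of no other
proof of its two tests. We do not use any result from that paper, but we borrow several of its
ideas: measuring a jump by the size of its peak, the regions that produce large peaks, the use
of independence to prevent cancellation between jumps of opposite signs, and the comparison
argument for bounded $\si$. Writing a kernel of bounded variation as a mixture of indicators is
a classical device in density estimation \cite{Nadaraya,Schuster}; in \eqref{eq:idea}, it is
applied with a different time scale for every atom. Truncation followed by a maximal inequality
is the standard route to strong laws for independent summands, and Theorem~\ref{thm:B} is in
the spirit of Mori's strong law for sums without their extreme terms \cite{Mori}. At a fixed
time, the largest contribution of a single atom is known to determine the tail of the solution
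\cite{CK22}. For growth in the space variable, see \cite{CK22,SW}.

Section~\ref{sect:results} states the results for general L\'evy noise, and
Section~\ref{sect:proof} proves them. The maximal inequality is derived in
Section~\ref{sect:lemma} and applied in Section~\ref{sect:low}. Section~\ref{sect:high} studies
the jumps with high peaks and is not needed for the integral test. The proofs are completed in
Section~\ref{sect:mr}. The letter $C$ stands for finite constants that depend only on $d$ and
the noise. Results of \cite{CK20} are numbered as in the arXiv version.

\section{Results}\label{sect:results}

Let $\la$ be a measure on $\R\setminus\{0\}$ with
\begin{equation}\label{eq:first}
\int|z|\,\la(\dd z)<\infty ;
\end{equation}
this is our standing assumption. On a complete probability space, let $\mu$ be a Poisson random
measure on $(0,\infty)\times\R^d\times\R$ with intensity
$\nu(\dd s,\dd y,\dd z)=\dd s\,\dd y\,\la(\dd z)$. Its atoms $\xi_i=(\tau_i,\eta_i,\zeta_i)$ are
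called \emph{jumps}. The noise with drift $m_0\in\R$ is
\[
\La(\dd s,\dd y)=m_0\,\dd s\,\dd y+\int z\,\mu(\dd s,\dd y,\dd z),
\]
and its mean is $m=m_0+m_+-m_-$, where $m_\pm=\int_{\{\pm z>0\}}|z|\,\la(\dd z)$.

\subsection{Additive noise}

For $\si\equiv1$, the mild solution to \eqref{SHE} at the origin is
\begin{equation}\label{eq:Y0}
Y_0(t)=m_0t+X^+(t)-X^-(t),\qquad X^\pm(t)=\sum_{\pm\zeta_i>0}|\zeta_i|\,g(t-\tau_i,\eta_i).
\end{equation}
The processes $X^+$ and $X^-$ are independent, and $\E[X^\pm(t)]=m_\pm t$. By
Proposition~\ref{prop:weak} below, they are almost surely locally bounded, so \eqref{eq:Y0}
defines $Y_0(t)$ for all $t$ at once. We begin with continuous time.

\begin{theorem}\label{thm:cont}
Assume \eqref{eq:first}, and let $f\colon(0,\infty)\to(0,\infty)$ be nondecreasing. The
following statements hold almost surely.
\begin{enumerate}
\item If $\int_1^\infty\dd t/f(t)=\infty$ and $m_+>0$ (resp., $m_->0$), then
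\[
\limsup_{t\to\infty}\frac{Y_0(t)}{f(t)}=\infty\qquad
\Bigl(\text{resp.,}\quad\liminf_{t\to\infty}\frac{Y_0(t)}{f(t)}=-\infty\Bigr).
\]
\item If $\int_1^\infty\dd t/f(t)<\infty$, then $Y_0(t)/f(t)\to0$ as $t\to\infty$.
\item If $m_+=0$ (resp., $m_-=0$), then
\[
\limsup_{t\to\infty}\frac{Y_0(t)}{t}=m\qquad
\Bigl(\text{resp.,}\quad\liminf_{t\to\infty}\frac{Y_0(t)}{t}=m\Bigr).
\]
\end{enumerate}
\end{theorem}

In the next two theorems, we assume in addition that
\begin{equation}\label{eq:eps}
\int|z|^{1+\eps}\,\la(\dd z)<\infty\qquad\text{for some }\eps>0.
\end{equation}
The first one contains Theorem~\ref{thm:B}. Let
$M^\pm(t)=\sup_{\pm\zeta_i>0}|\zeta_i|\,g(t-\tau_i,\eta_i)$, with $\sup\emptyset=0$.

\begin{theorem}\label{thm:one}
Assume \eqref{eq:first} and \eqref{eq:eps}. Then almost surely
\[
Y_0(t)=mt+M^+(t)-M^-(t)+o(t)\qquad\text{as }t\to\infty .
\]
\end{theorem}

Now let $0<t_1\le t_2\le\dots$ tend to infinity. Put $t_0=0$, $\Delta t_n=t_n-t_{n-1}$, and
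\[
\Sigma^\pm(f)=\sum_{n=1}^\infty\int_{\{\pm z>0\}}
\biggl(\Bigl(\frac{|z|}{f(t_n)}\Bigr)^{2/d}\wedge\Delta t_n\biggr)\frac{|z|}{f(t_n)}\,\la(\dd z).
\]

\begin{theorem}\label{thm:ds}
Assume \eqref{eq:first} and \eqref{eq:eps}, and let $f\colon(0,\infty)\to(0,\infty)$ be
nondecreasing. The following statements hold almost surely.
\begin{enumerate}
\item If $\liminf_{n\to\infty}f(t_n)/t_n>0$ and $\Sigma^+(f)=\infty$ (resp.,
$\Sigma^-(f)=\infty$), then
\[
\limsup_{n\to\infty}\frac{Y_0(t_n)}{f(t_n)}=\infty\qquad
\Bigl(\text{resp.,}\quad\liminf_{n\to\infty}\frac{Y_0(t_n)}{f(t_n)}=-\infty\Bigr).
\]
\item Let $t_n/f(t_n)\to\kappa\in[0,\infty]$, and exclude the case $(\kappa,m)=(\infty,0)$. If
$\Sigma^+(f)<\infty$ (resp., $\Sigma^-(f)<\infty$), then
\[
\limsup_{n\to\infty}\frac{Y_0(t_n)}{f(t_n)}=\kappa m\qquad
\Bigl(\text{resp.,}\quad\liminf_{n\to\infty}\frac{Y_0(t_n)}{f(t_n)}=\kappa m\Bigr).
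\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems~\ref{thm:cont} and \ref{thm:ds} are Theorems~2.2 and 2.4 of \cite{CK20}, where both are
proved under \eqref{eq:eps} together with $\int_{[-1,1]}\bigl|z\log|z|\bigr|\,\la(\dd z)<\infty$.
Thus Theorem~\ref{thm:cont} removes both of these conditions, and Theorem~\ref{thm:ds} removes
the second. The Gaussian law of the iterated logarithm and the $L^p$ law of large numbers in
\cite{CK20} have short separate proofs there, and we do not revisit them.
\end{remark}

\subsection{Multiplicative noise with bounded nonlinearity}

Let $\si$ be Lipschitz continuous with $0<k_1\le\si\le k_2<\infty$, and let $Y$ be a mild
solution to \eqref{SHE}; see \cite{SLB} for existence and uniqueness. We take the version
\begin{equation}\label{eq:mult}
Y_0(t)=m_0\int_0^t\int_{\R^d}g(t-s,y)\si(Y(s,y))\,\dd y\,\dd s
+\sum_i\zeta_i\,g(t-\tau_i,\eta_i)\si(Y(\tau_i,\eta_i)).
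\end{equation}
Theorems~2.10 and 2.12 of \cite{CK20} then also hold under the weaker assumptions.

\begin{corollary}\label{cor:mult}
Parts (1) and (2) of Theorem~\ref{thm:cont} and part (1) of Theorem~\ref{thm:ds} are true for
the process \eqref{eq:mult}. Under the hypotheses of Theorem~\ref{thm:cont}~(3), or those of
Theorem~\ref{thm:ds}~(2) with $\kappa<\infty$, the limit superior in question is almost surely
less than $\infty$ (resp., the limit inferior is greater than $-\infty$).
\end{corollary}

\section{Proofs}\label{sect:proof}

Up to the end of Section~\ref{sect:high}, we work with the positive jumps and write $X=X^+$ and
$M=M^+$. Everything applies to $X^-$ and $M^-$ after replacing $\La$ by $-\La$. Almost surely,
the positive jumps lie in $S=(0,\infty)\times(\R^d\setminus\{0\})\times(0,\infty)$. On this
space, we define the \emph{pulse} and the \emph{height} of a point by
\[
p_t(s,y,z)=z\,g(t-s,y)\qquad\text{and}\qquad a(s,y,z)=\frac z{|y|^d}.
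\]
For Borel sets $B\subseteq S$, let $X_B(t)=\int_Bp_t\,\dd\mu$. Then $X=X_S$ and
$\E[X_B(t)]=\int_Bp_t\,\dd\nu\le m_+t$. All our processes are jointly measurable, so their
suprema over time intervals are random variables.

\subsection{Notation and a maximal inequality}\label{sect:lemma}

The function $\phi(u)=(4\pi u)^{-d/2}e^{-1/(4u)}\bone_{\{u>0\}}$ is smooth. It increases to its
maximum and then decreases to $0$, so $V=\int_0^\infty|\phi'(u)|\,\dd u$ is finite. As in
\eqref{eq:idea},
\begin{equation}\label{eq:mix}
p_t=a\,\phi\Bigl(\frac{t-s}{|y|^2}\Bigr)
=\int_0^\infty\phi'(u)\,a\,\bone_{\{s+u|y|^2\le t\}}\,\dd u .
\end{equation}
We also note that $p_t=0$ for $t\le s$, and that
\begin{equation}\label{eq:bounds}
p_t\le Va\qquad\text{and}\qquad p_t\le z(t-s)^{-d/2}\qquad\text{for }t>s.
\end{equation}
Finally, let $v_d$ be the volume of the unit ball. Polar coordinates give, for $z,r>0$,
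\begin{equation}\label{eq:polar}
\int_{\R^d}\bone_{\{a>r\}}\,\dd y=\frac{v_dz}{r}\qquad\text{and}\qquad
\int_{\R^d}a^2\bone_{\{a\le r\}}\,\dd y=v_dzr .
\end{equation}

\begin{lemma}\label{lem:max}
For every Borel set $B\subseteq S$ and every $T>0$,
\[
\E\Bigl[\sup_{t\le T}\bigl|X_B(t)-\E[X_B(t)]\bigr|^2\Bigr]
\le4V^2\int_{B\cap\{s\le T\}}a^2\,\dd\nu .
\]
\end{lemma}

\begin{proof}
Jumps after time $T$ play no role, so we may assume that $B\subseteq\{s\le T\}$. Suppose first
that $\nu(B)<\infty$ and that $a$ is bounded on $B$. For $u>0$, put
\[
L_u(t)=\int_Ba\,\bone_{\{s+u|y|^2\le t\}}\,\dd(\mu-\nu),\qquad t\ge0.
\]
The sets $\{s+u|y|^2\le t\}$ increase with $t$. Hence $L_u$ has independent centered
increments, and it is a right-continuous martingale. By Doob's inequality,
\[
\E\Bigl[\sup_{t\le T}L_u(t)^2\Bigr]\le4\,\E[L_u(T)^2]\le4\int_Ba^2\,\dd\nu .
\]
By \eqref{eq:mix} and Fubini's theorem,
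$X_B(t)-\E[X_B(t)]=\int_0^\infty\phi'(u)L_u(t)\,\dd u$ for all $t$. The Cauchy--Schwarz
inequality therefore yields
\[
\sup_{t\le T}\bigl|X_B(t)-\E[X_B(t)]\bigr|^2
\le V\int_0^\infty|\phi'(u)|\sup_{t\le T}L_u(t)^2\,\dd u ,
\]
and the claim follows by taking expectations.

For general $B$, apply this to $B_j=B\cap\{|y|\le j,\ z\ge1/j,\ a\le j\}$. For every $t$, we have
$X_{B_j}(t)\uparrow X_B(t)$ and $\E[X_{B_j}(t)]\uparrow\E[X_B(t)]<\infty$. So the supremum for
$B$ is at most the limit inferior of the suprema for $B_j$, and Fatou's lemma completes the
proof.
\end{proof}

\subsection{Jumps of low height}\label{sect:low}

We use Lemma~\ref{lem:max} twice. Truncating the heights at a constant level gives an upper
bound for $X$.

\begin{proposition}\label{prop:weak}
For all $T,r>0$,
\[
\p\Bigl(\sup_{t\le T}X(t)>m_+T+r\Bigr)\le\frac{CT}{r}.
\]
\end{proposition}

\begin{proof}
Let $B=\{a\le r\}$. By \eqref{eq:polar}, the probability that a jump in $S\setminus B$ occurs by
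time $T$ is at most $v_dm_+T/r$. If there is no such jump, then $X=X_B$ on $[0,T]$. Since
$\E[X_B(t)]\le m_+T$ on this interval, Markov's inequality, Lemma~\ref{lem:max}, and
\eqref{eq:polar} give
\[
\p\Bigl(\sup_{t\le T}X_B(t)>m_+T+r\Bigr)\le\frac{4V^2v_dm_+Tr}{r^2}.\qedhere
\]
\end{proof}

Truncating at a level that grows more slowly than time gives an SLLN.

\begin{proposition}\label{prop:low}
Let $0<\beta<1$ and $B=\{a\le s^\beta\}$. Then $X_B(t)/t\to m_+$ almost surely.
\end{proposition}

\begin{proof}
By \eqref{eq:polar}, we have $\int_{B\cap\{s\le T\}}a^2\,\dd\nu\le v_dm_+T^{1+\beta}$. So
Lemma~\ref{lem:max} shows that
\[
\E\biggl[\sum_{k=1}^\infty4^{-k}\sup_{t\le2^k}\bigl|X_B(t)-\E[X_B(t)]\bigr|^2\biggr]
\le C\sum_{k=1}^\infty2^{-k(1-\beta)}<\infty ,
\]
and hence $X_B(t)-\E[X_B(t)]=o(t)$ almost surely. Substituting $s=\theta t$ and
$y=\sqrt{t-s}\,x$, we find that
\[
\frac{\E[X_B(t)]}t=\int_0^1\int_{\R^d}\int_{(0,\infty)}z\,g(1,x)\,
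\bone_{\{z\le\theta^\beta(1-\theta)^{d/2}|x|^d\,t^{\beta+d/2}\}}\,\la(\dd z)\,\dd x\,\dd\theta .
\]
This tends to $m_+$ by monotone convergence.
\end{proof}

\begin{corollary}\label{cor:liminf}
For every deterministic sequence $s_k\to\infty$,
\[
\liminf_{t\to\infty}\frac{X(t)}t=\liminf_{k\to\infty}\frac{X(s_k)}{s_k}=m_+\as
\]
\end{corollary}

\begin{proof}
The first limit inferior is at least $m_+$ by Proposition~\ref{prop:low}, because $X\ge X_B$. The
second is at least as large as the first, and its expectation is at most $m_+$ by Fatou's lemma.
\end{proof}

\subsection{Jumps of great height}\label{sect:high}

This subsection is only used for Theorems~\ref{thm:one} and \ref{thm:ds}, and we assume
\eqref{eq:eps} throughout it. Because of \eqref{eq:first}, we may take $\eps\le1/2$.

\begin{proposition}\label{prop:one}
Almost surely, $X(t)=m_+t+M(t)+o(t)$ as $t\to\infty$.
\end{proposition}

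\begin{proof}
Let $\beta=1-\eps/2$ and $H=\{a>s^\beta\}$. By Proposition~\ref{prop:low}, it suffices to show
that $X_H(t)=M(t)+o(t)$. A jump in $S\setminus H$ has $p_t\le Vt^\beta$ by \eqref{eq:bounds}, so
$M(t)\le X_H(t)+Vt^\beta$.

For the reverse inequality, \eqref{eq:polar} shows that the pairs $(\tau_i,\zeta_i)$ with
$\xi_i\in H$ form a Poisson process with intensity $v_d\,s^{-\beta}\,\dd s\,z\,\la(\dd z)$. In
particular, only finitely many of them occur in bounded time. The probability that two or more
occur during $[n,n+2]$ is at most $Cn^{-2\beta}$, which is summable. So for all large $t$, at
most one jump in $H$ occurs during $(t-1,t]$. By \eqref{eq:bounds}, each earlier jump has
$p_t(\xi_i)\le\zeta_i$. Thus, for large $t$,
\[
X_H(t)\le M(t)+\sum_{\xi_i\in H,\ \tau_i\le t}\zeta_i .
\]
Since $\beta+\eps>1$,
\[
\E\biggl[\sum_{\xi_i\in H,\ \tau_i>1}\Bigl(\frac{\zeta_i}{\tau_i}\Bigr)^\eps\biggr]
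=v_d\int_1^\infty s^{-\beta-\eps}\,\dd s\int_{(0,\infty)}z^{1+\eps}\,\la(\dd z)<\infty .
\]
As $\eps\le1$, it follows that $\sum_{\xi_i\in H}\zeta_i/\tau_i<\infty$ almost surely. By
Kronecker's lemma, $\sum_{\xi_i\in H,\,\tau_i\le t}\zeta_i=o(t)$.
\end{proof}

The behavior of $M$ along a sequence concerns one jump at a time, so it reduces to estimating the
$\nu$-measure of a set. The sets $G_n$ below are adapted from \cite[Proposition~3.7]{CK20}.

\begin{proposition}\label{prop:M}
Let $f$ be positive and nondecreasing with $\liminf_{n\to\infty}f(t_n)/t_n>0$. Almost surely,
$\limsup_{n\to\infty}M(t_n)/f(t_n)$ equals $0$ if $\Sigma^+(f)<\infty$, and it equals $\infty$
if $\Sigma^+(f)=\infty$.
\end{proposition}

\begin{proof}
Write $f_n=f(t_n)$. Suppose that $\Sigma^+(f)<\infty$, fix $\delta\in(0,1)$, and let
$A=\bigcup_n\{p_{t_n}>\delta f_n\}$. If $p_{t_n}(s,y,z)>\delta f_n$, then $t_{k-1}\le s<t_k$ for
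some $k\le n$. As $t_k\le t_n$ and $f_k\le f_n$, the bounds \eqref{eq:bounds} imply that
\[
|y|^d\le\frac{Vz}{\delta f_k}\qquad\text{and}\qquad
0<t_k-s\le\Bigl(\frac z{\delta f_k}\Bigr)^{2/d}\wedge\Delta t_k .
\]
Summing over $k$, we get $\nu(A)\le v_dV\delta^{-1-2/d}\,\Sigma^+(f)<\infty$. So $A$ contains
only finitely many jumps. Their pulses are bounded in time and $f_n\to\infty$, so
$M(t_n)\le\delta f_n$ for all large $n$.

Now suppose that $\Sigma^+(f)=\infty$. Every term of this series is finite. The values $z>f_n$
contribute at most
\[
\sum_{n=1}^\infty\frac{\Delta t_n}{f_n^{1+\eps}}\int_{(0,\infty)}z^{1+\eps}\,\la(\dd z),
\]
which is finite because $\inf_nf_n/t_n>0$ and
$\sum_{n\ge2}\Delta t_n\,t_n^{-1-\eps}\le\int_{t_1}^\infty t^{-1-\eps}\,\dd t$. The series thus
still diverges when restricted to $z\le f_n$ and $t_n\ge2$. Fix $K\ge1$, put
$r_n=r_n(z)=(z/(Kf_n))^{1/d}$, and for $t_n\ge2$ define
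\[
G_n=\bigl\{(s,y,z)\colon0<z\le f_n,\ \ 0<|y|\le r_n,\ \
0<t_n-r_n^2-s<r_n^2\wedge\Delta t_n\bigr\}.
\]
Here $r_n\le1$, so $s>0$ and $G_n\subseteq S$. These sets are disjoint: if $j<n$, then
$s>t_{n-1}-r_n^2\ge t_j-r_j^2$ on $G_n$, whereas $s<t_j-r_j^2$ on $G_j$. Moreover,
\[
\sum_n\nu(G_n)=v_d\sum_n\int_{(0,f_n]}r_n^d\,(r_n^2\wedge\Delta t_n)\,\la(\dd z)=\infty .
\]
By the second Borel--Cantelli lemma, infinitely many $G_n$ contain a jump. On $G_n$, we have
$r_n^2<t_n-s<2r_n^2$ and $|y|\le r_n$, so
\[
p_{t_n}\ge z\,(8\pi r_n^2)^{-d/2}e^{-1/4}=(8\pi)^{-d/2}e^{-1/4}Kf_n .
\]
Since $K$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of the main results}\label{sect:mr}

Replacing $\La$ by $-\La$ exchanges the two alternatives in each statement, so we only treat the
first. We start by checking that the negative jumps cannot cancel all positive peaks.

\begin{lemma}\label{lem:cancel}
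Let $D\subseteq(0,\infty)$ be countable and unbounded, and let $f>0$ satisfy $t=O(f(t))$ as
$t\to\infty$ in $D$. If $\limsup_{D\ni t\to\infty}X^+(t)/f(t)=\infty$ almost surely, then the same
holds with $Y_0$ in place of $X^+$.
\end{lemma}

\begin{proof}
Fix a realization of the positive jumps for which there are $s_k\to\infty$ in $D$ with
$X^+(s_k)/f(s_k)\to\infty$. By Corollary~\ref{cor:liminf}, almost every realization of the
negative jumps admits a subsequence along which $X^-(s_k)=O(s_k)$. Along this subsequence,
$Y_0(s_k)/f(s_k)\to\infty$. The positive and negative jumps are independent, so the claim follows
from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
(1) Let $F(t)=f(t)\vee t$. Then $\int_1^\infty\dd t/F(t)=\infty$. Otherwise, we would have
$t/F(t)\le2\int_{t/2}^t\dd u/F(u)\to0$, and so $F(t)=f(t)$ for large $t$, contrary to the
assumption on $f$. For $K\ge1$, the set $A=\{|y|\le1,\ a>KF(s+1)\}\subseteq S$ satisfies
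\[
\nu(A)=v_d\int_0^\infty\int_{(0,\infty)}\Bigl(1\wedge\frac z{KF(s+1)}\Bigr)\la(\dd z)\,\dd s
\ge\frac{v_d}K\int_{(0,\infty)}(1\wedge z)\,\la(\dd z)\int_1^\infty\frac{\dd t}{F(t)}=\infty ,
\]
while $\nu(A\cap\{s\le T\})<\infty$ for all $T$. So $A$ almost surely contains jumps with
arbitrarily large $\tau_i$. For such a jump, choose a rational $t$ with
$(t-\tau_i)/|\eta_i|^2\in[\frac12,1]$. Then $t\le\tau_i+1$, and \eqref{eq:mix} gives
\[
X^+(t)\ge KF(t)\min_{[1/2,1]}\phi .
\]
As $K$ is arbitrary, Lemma~\ref{lem:cancel} applies to $F$, with $D$ the set of positive
rationals. Hence $\limsup_{t\to\infty}Y_0(t)/F(t)=\infty$, and it remains to note that $f\le F$.

(2) By monotonicity, $\sum_{k\ge1}2^k/f(2^k)\le2\int_1^\infty\dd t/f(t)<\infty$. In particular,
$t=o(f(t))$. Fix $\delta>0$ and apply Proposition~\ref{prop:weak} with $T=2^{k+1}$ and
$r=\delta f(2^k)$. By the Borel--Cantelli lemma, almost surely for all large $k$,
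\[
\sup_{2^k\le t\le2^{k+1}}\frac{X^\pm(t)}{f(t)}\le\frac{m_\pm2^{k+1}}{f(2^k)}+\delta .
\]
So all three terms in \eqref{eq:Y0} are $o(f(t))$.

(3) Here $Y_0(t)=m_0t-X^-(t)$ and $m=m_0-m_-$, so this is Corollary~\ref{cor:liminf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply Proposition~\ref{prop:one} to $X^+$ and $X^-$, and insert the results into \eqref{eq:Y0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
(1) Since $X^+\ge M^+$, this follows from Proposition~\ref{prop:M} and Lemma~\ref{lem:cancel}
with $D=\{t_n\colon n\ge1\}$.

(2) Let $F(t)=f(t)\vee t$. Then $\Sigma^+(F)\le\Sigma^+(f)<\infty$, so
Propositions~\ref{prop:one} and \ref{prop:M} give $X^+(t_n)-m_+t_n=o(F(t_n))$. By
Corollary~\ref{cor:liminf} and the fact that $0<t_n/F(t_n)\le1$, the limit inferior of
$(X^-(t_n)-m_-t_n)/F(t_n)$ is $0$. Therefore,
\[
\limsup_{n\to\infty}\frac{Y_0(t_n)-mt_n}{F(t_n)}=0\as
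\]
If $\kappa<\infty$, the claim follows because $F(t_n)/f(t_n)\to1\vee\kappa$ and
$mt_n/f(t_n)\to\kappa m$. If $\kappa=\infty$, then $F(t_n)=t_n$ for large $n$, so
$\limsup_{n\to\infty}Y_0(t_n)/t_n=m\ne0$. Multiplying by $t_n/f(t_n)\to\infty$ gives the limit
superior $\infty$ if $m>0$ and $-\infty$ if $m<0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
By \eqref{eq:mult},
\[
k_1X^+(t)-k_2X^-(t)-k_2|m_0|t\ \le\ Y_0(t)\ \le\ k_2X^+(t)-k_1X^-(t)+k_2|m_0|t .
\]
Both bounds have the form \eqref{eq:Y0}, for a noise with a different drift whose positive and
negative jumps have been multiplied by positive constants. Such a change affects neither
\eqref{eq:first} and \eqref{eq:eps}, nor the vanishing of $m_\pm$, nor the convergence of
$\Sigma^\pm(f)$. The assertions follow by applying Theorems~\ref{thm:cont} and \ref{thm:ds} to
the two bounds.
\end{proof}

\end{document}
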